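\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Positive harmonic functions on covering spaces\\ via the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, direct proof of Polymerakis' theorem that a normal Riemannian covering space of a closed manifold carries non-constant, positive harmonic functions whenever its volume grows exponentially. The functions are limits of translates of $(\Delta+1/n)^{-1}f$, where $f$ is a bump function.
\end{abstract}

\section{Introduction}

How much of the function theory of a covering space can be read off from its deck transformation group? Let $p\colon M\to N$ be a normal Riemannian covering of a closed manifold, with group $\Gamma$. By Milnor \cite{M}, the volume of $M$ grows exponentially exactly when $\Gamma$ does. Lyons and Sullivan \cite{LS} proved that positive harmonic functions on $M$ are constant if $\Gamma$ is nilpotent, and that even bounded ones need not be if $\Gamma$ is non-amenable. They conjectured that exponential growth is the condition for non-constant, positive harmonic functions to exist. Its sufficiency was shown for linear groups by Bougerol and \'Elie \cite{BE}, and in general by Polymerakis \cite{P}:

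\begin{theorem}\label{main}
If the deck transformation group of a normal Riemannian covering $p\colon M\to N$ of a closed manifold grows exponentially, then $M$ carries a non-constant, positive harmonic function.
\end{theorem}

The proof in \cite{P} passes through random walks. Brownian motion on $M$ is discretized to an infinitely supported walk on $\Gamma$. The Martin boundary of that walk is shown to be non-trivial, by means of a volume bound for the Green metric \cite[Proposition 3.1]{BHM}. The conclusion is then carried back to $M$ by comparing Martin boundaries \cite{BP}.

We need none of these steps. For a bump function $f$ on $M$, the function $(\Delta+1/n)^{-1}f$ is positive, and it is square-integrable by construction. Since $\Gamma$ grows exponentially, this function must drop by a definite factor between neighboring points of an orbit, arbitrarily far from the support of $f$. The factor does not depend on $n$. We translate such a pair of points back, normalize, and let $n\to\infty$. The limit is harmonic and retains the drop.

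The complete argument consists of Proposition \ref{drop} and the proof of Theorem \ref{general}. Its only analytic inputs are the Riesz representation theorem and local elliptic theory. It makes no demand on $N$, so it also removes the recurrence assumption from the most general theorem of \cite{P} on coverings (see Corollary \ref{cor}).

The idea of multiplying ratios along a geodesic and comparing with a bound on the total mass is due to Amir and Kozma \cite{AK}. They applied it to the exit distributions of finitely supported walks. It is applied to Green functions in \cite{P}; see also \cite[Theorem D]{MST}. Proposition \ref{drop} isolates this counting step. Taking limits of normalized solutions goes back to Martin, and is a standard source of positive eigenfunctions (cf.\ \cite{S}). What we add is the use of the resolvent, with a parameter that vanishes in the limit. It supplies the bound on the mass for free, directly on $M$.

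The group-theoretic theorem of \cite{P} is thus not needed for Theorem \ref{main}. For completeness, we give it a self-contained proof as well, in Section \ref{walks}.

\begin{theorem}\label{discrete}
On a finitely generated group of exponential growth, the Martin boundary of every non-degenerate probability measure has at least two points.
\end{theorem}

Like the earlier proofs, ours give no information on groups of intermediate growth.

\section{Positive functions on groups}\label{groups}

Let $\Gamma$ be a group of exponential growth, with neutral element $e$ and a finite, symmetric generating set $F$. Write $|\gamma|$ for the word length and $W_n:=\{\gamma\in\Gamma:|\gamma|\le n\}$. As $|W_n|$ is submultiplicative, there is $a>1$ such that $|W_n|\ge a^n$ for all $n\geq 0$.

\begin{proposition}\label{drop}
Let $q>0$ and $a^{-1/q}<\theta<1$. If $v\colon\Gamma\to(0,\infty)$ satisfies $\sum_\gamma v(\gamma)^q<\infty$, then there are infinitely many $\gamma\in\Gamma$ such that
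\[
v(\gamma s)<\theta\, v(\gamma)\quad\text{for some } s\in F.
\]
\end{proposition}

\begin{proof}
Otherwise there is $k$ such that $v(\gamma s)\ge\theta v(\gamma)$ whenever $|\gamma|\ge k$ and $s\in F$. Let $c>0$ be the minimum of $v$ on $W_k$. Induction on $|\gamma|$ gives $v(\gamma)\ge c\,\theta^{|\gamma|}$ for all $\gamma$. Hence $\sum_{\gamma\in W_n}v(\gamma)^q\ge c^q(a\theta^q)^n\to\infty$, a contradiction.
\end{proof}

\section{Applications to Riemannian coverings}\label{coverings}

Manifolds are connected and without boundary, but need not be complete. We write $\Delta=-\operatorname{div}\grad$, and call $h$ \emph{$\lambda$-harmonic} if $\Delta h=\lambda h$. The bottom of the spectrum $\lambda_0(M)\ge0$ is the infimum of $\int|\grad w|^2/\int w^2$ over non-zero $w\in C_c^\infty(M)$. We recall two textbook facts, with their justifications.

\medskip
\noindent\textbf{(A)} \emph{If $\sigma<\lambda_0(M)$ and $f\in C_c^\infty(M)$ is non-negative and non-zero, then $(\Delta-\sigma)u=f$ has a smooth, positive solution $u\in L^2(M)$.}

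\smallskip
Indeed, $Q(u,w):=\int(\langle\grad u,\grad w\rangle-\sigma uw)$ is an equivalent inner product on $H_0^1(M)$. The Riesz theorem gives $u\in H_0^1(M)$ with $Q(u,w)=\int fw$ for all $w\in H_0^1(M)$. For $w=\max(-u,0)$ this reads $-Q(w,w)=\int fw\ge0$, so $u\ge0$. By elliptic regularity and the strong maximum principle, $u$ is smooth and positive.

\medskip
\noindent\textbf{(B)} \emph{Let $\sigma_n\to\lambda$, and let $h_n$ be smooth, positive functions on $M$ with $h_n(o)=1$ at a fixed point $o$. Suppose that on each compact set, $\Delta h_n=\sigma_nh_n$ for all large $n$. Then a subsequence of $(h_n)$ converges locally uniformly to a positive $\lambda$-harmonic function.}

\smallskip
This is Harnack's principle. On each compact set and for large $n$, the local Harnack inequality bounds $h_n$ between two positive constants independent of $n$ \cite[Theorem 8.20]{GT}. Interior Schauder estimates then give uniform local $C^{2,\alpha}$ bounds \cite[Theorem 6.2]{GT}, and the Arzel\`a--Ascoli theorem applies.

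\medskip
The group of a normal covering of a closed manifold is finitely generated, so Theorem \ref{main} is contained in the case $\lambda=0$ of the next statement.

\begin{theorem}\label{general}
Let $p\colon M\to N$ be a normal Riemannian covering whose deck transformation group $\Gamma$ is finitely generated and of exponential growth. For every $\lambda\le\lambda_0(M)$, there is a positive $\lambda$-harmonic function on $M$ that is not $\Gamma$-invariant.
\end{theorem}

\begin{proof}
Fix $\theta\in(a^{-1/2},1)$ and a non-negative, non-zero $f\in C_c^\infty(M)$. For $n\ge1$, put $\sigma_n:=\lambda-1/n$, and let $u_n\in L^2(M)$ be a positive solution of $(\Delta-\sigma_n)u_n=f$, as in (A). If $B\subset M$ is a small ball whose $\Gamma$-translates are disjoint, then
\[
\int_B\sum_{\gamma\in\Gamma}u_n(\gamma x)^2\,dx\le\int_Mu_n^2<\infty .
\]
Hence almost every $o\in B$ satisfies $\sum_\gamma u_n(\gamma o)^2<\infty$ for all $n$. Fix such a point $o$.

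Applying Proposition \ref{drop} with $q=2$ to each function $\gamma\mapsto u_n(\gamma o)$, we choose pairwise distinct $\gamma_n\in\Gamma$, and $s_n\in F$, such that
\[
u_n(\gamma_ns_no)<\theta\,u_n(\gamma_no).
\]
Since $F$ is finite, we may pass to a subsequence along which $s_n$ is a fixed element $s$. Set
\[
h_n(x):=\frac{u_n(\gamma_nx)}{u_n(\gamma_no)}.
\]
Then $h_n(o)=1$, $h_n(so)<\theta$, and $\Delta h_n=\sigma_nh_n$ outside $\gamma_n^{-1}(\supp f)$. The action of $\Gamma$ is properly discontinuous and the $\gamma_n$ are distinct, so a compact set meets $\gamma_n^{-1}(\supp f)$ for only finitely many $n$. By (B), a subsequence of $(h_n)$ converges to a positive $\lambda$-harmonic function $h$, and $h(so)\le\theta<1=h(o)$.
\end{proof}

The following was obtained in \cite[Section 3]{P} for complete $N$ of finite volume (first assertion) and for $\lambda_0(N)$-recurrent $N$ (second assertion).

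\begin{corollary}\label{cor}
Let $p\colon M\to N$ be as in Theorem \ref{general}, with $N$ arbitrary. Then $M$ carries a non-constant, positive harmonic function. It also carries a positive $\lambda_0(N)$-harmonic function that is not the lift of a function on $N$.
\end{corollary}

\begin{proof}
Only the well-known inequality $\lambda_0(N)\le\lambda_0(M)$ is needed. For $w\in C_c^\infty(M)$, the function $y\mapsto(\sum_{p(x)=y}w(x)^2)^{1/2}$ on $N$ is Lipschitz and compactly supported. It has the same $L^2$ norm as $w$ and, by the Cauchy--Schwarz inequality, no larger Dirichlet integral.
\end{proof}

\section{Applications to random walks}\label{walks}

Let $\Gamma$ be as in Section \ref{groups}, and let $\mu$ be a probability measure on $\Gamma$ that is \emph{non-degenerate}, meaning that its support generates $\Gamma$ as a semigroup. Neither symmetry nor any moment condition is assumed. Put $R_yf(x):=f(xy)$ and $P:=\sum_y\mu(y)R_y$. The Green function of the walk is $g(x,z)=v(z^{-1}x)$, where
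\[
v:=\sum_{k=0}^\infty P^k\delta_e>0 .
\]
Once $v$ is known to be finite, the Martin compactification is defined as the smallest compactification of $\Gamma$ to which all the functions $K(x,\cdot):=g(x,\cdot)/g(e,\cdot)$ extend continuously. The complement of $\Gamma$ in it is the Martin boundary \cite[Section 24]{W}.

To apply Proposition \ref{drop} to $v$, we need a summability statement. It follows from Varopoulos' estimates \cite{VSC}, but we prove it directly, by averaging over balls in the manner of Coulhon and Saloff-Coste \cite{CS}.

\begin{proposition}\label{four}
The function $v$ belongs to $\ell^4(\Gamma)$. In particular, the walk is transient.
\end{proposition}

\begin{proof}
For real $f\in\ell^2(\Gamma)$, define $D(f)\ge0$ by
\[
D(f)^2:=\langle f-Pf,f\rangle=\frac12\sum_y\mu(y)\|f-R_yf\|_2^2 .
\]
The quantity $\|f-R_yf\|_2$ is subadditive in $y$, and each $s\in F$ is a product of elements of $\supp\mu$. So there is a constant $C$, independent of $f$ and $y$, with $\|f-R_yf\|_2\le C|y|D(f)$.

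Let $A_n$ be the average of the operators $R_y$ over $y\in W_n$. It is a contraction of $\ell^2$ and of $\ell^4$, and $\|A_nf\|_\infty\le|W_n|^{-1/2}\|f\|_2$ by the Cauchy--Schwarz inequality. Thus
\[
\|f-A_nf\|_2\le CnD(f),\qquad
\|A_nf\|_4\le\|A_nf\|_\infty^{1/2}\|A_nf\|_2^{1/2}\le a^{-n/4}\|f\|_2 .
\]
Since $A_0$ is the identity, we have the telescoping sum
\[
f=\sum_{n=0}^{m-1}A_0\cdots A_n(f-A_{n+1}f)+A_0\cdots A_mf .
\]
Taking $\ell^4$ norms and letting $m\to\infty$ gives
\begin{equation}\label{sobolev}
\|f\|_4\le C'D(f),\qquad\text{where } C':=C\sum_{n=0}^\infty(n+1)a^{-n/4}<\infty .
\end{equation}
The partial sums $v_m:=\sum_{k<m}P^k\delta_e$ are non-negative and lie in $\ell^2$, and
\[
D(v_m)^2=\langle\delta_e-P^m\delta_e,v_m\rangle\le v_m(e)\le\|v_m\|_4 .
\]
With \eqref{sobolev}, this gives $\|v_m\|_4\le (C')^2$. The claim follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
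We have $K(s,\gamma^{-1})=v(\gamma s)/v(\gamma)$. By Propositions \ref{drop} and \ref{four}, there are $\theta<1$ and $s\in F$ such that $K(s,\cdot)<\theta$ on an infinite subset of $\Gamma$.

As $v$ vanishes at infinity, it attains a maximum on each left coset of $\langle s\rangle$. Writing a point of maximum as $\gamma s$, we get $K(s,\gamma^{-1})\ge1$. There are infinitely many cosets, because virtually cyclic groups grow at most linearly. So $K(s,\cdot)\ge1$ on an infinite subset of $\Gamma$ too.

Both subsets accumulate at the Martin boundary. Hence it contains points $\xi$ and $\eta$ with $K(s,\xi)\le\theta<1\le K(s,\eta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} G. Amir and G. Kozma, \emph{Every exponential group supports a positive harmonic function}, arXiv:1711.00050.

\bibitem{BP} W. Ballmann and P. Polymerakis, \emph{Equivariant discretizations of diffusions, random walks, and harmonic functions}, arXiv:1906.11716, and the subsequent \emph{Corrections and additions}.

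\bibitem{BHM} S. Blach\`ere, P. Ha\"issinsky and P. Mathieu, \emph{Asymptotic entropy and Green speed for random walks on countable groups}, Ann. Probab. \textbf{36} (2008), 1134--1152.

\bibitem{BE} P. Bougerol and L. \'Elie, \emph{Existence of positive harmonic functions on groups and on covering manifolds}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{31} (1995), 59--80.

\bibitem{CS} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{LS} T. Lyons and D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. \textbf{19} (1984), 299--323.

\bibitem{M} J. Milnor, \emph{A note on curvature and fundamental group}, J. Differential Geom. \textbf{2} (1968), 1--7.

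\bibitem{MST} M. Mukherjee, S. Samanta and S. Thandar, \emph{Green geometry, Martin boundary and random walk asymptotics on groups}, arXiv:2405.07688.

\bibitem{P} P. Polymerakis, \emph{Positive harmonic functions on groups and covering spaces}, arXiv:1906.11723.

\bibitem{S} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, 1992.

\bibitem{W} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
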